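\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{subpath}{\indent\sc Subpath}
\numberwithin{equation}{section}

\newcommand{\Ca}{\mathfrak{C}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of linear divergence for $nV$]{A short proof of linear divergence for higher-dimensional Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in $n$, of Kodama's theorem that the divergence function of $nV$ is linear.
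Apart from finite generation, it uses only three explicit elements of $nV$ and the fact that $nV$ acts on the Cantor set by Lipschitz maps.
\end{abstract}

\maketitle

\section{Introduction}
Thompson's group $V$ consists of the homeomorphisms of the Cantor set $\Ca$ that are given piecewise by replacing prefixes.
Brin \cite{Brin} introduced its higher-dimensional versions $nV$, which act in the same way on $\Ca^n$.
These groups are finitely presented \cite{HM}, but their word metrics are only partly understood: the upper and lower bounds in terms of the size of a tree diagram are far apart \cite{BC}.

The divergence function of a group measures the length of the detours needed to go around a ball in its Cayley graph.
Golan and Sapir \cite{GS} proved that it is linear for Thompson's groups $F$, $T$ and $V$, and raised the same question for $nV$ and other relatives.
Their method was adapted to the Brown--Thompson groups by Sheng \cite{Sheng}, and to $nV$ by Kodama \cite{Kodama}.
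The purpose of this paper is to give a simpler proof of the latter result.

\begin{theorem}[Kodama]\label{thm_main}
For every $n\geq 1$, the divergence function of $nV$ is linear.
\end{theorem}

The only earlier proof known to us for $n\geq 2$ is the one in \cite{Kodama}, which is written out for $n=2$.
It builds a path from six subpaths, with several case distinctions.
The word length along this path is controlled by following irreducible rectangles, using the normal forms of \cite{BC} and the uniqueness of reduced grid diagrams \cite{BCN}.
We replace all of this with one estimate: the Lipschitz constant of an element is at most exponential in its word length.
This estimate gives the lower bounds on word length, and it also provides the commuting elements from which the path is built.
The path has three subpaths, and no diagram is ever multiplied or reduced.

The general plan is due to Golan and Sapir: move far from the identity, multiply by a commuting element of small support, and cancel the first factor.
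Using a conjugate by the initial vertex as that first factor is taken from \cite{Kodama}.
Our two other tools are also familiar.
Bounding word length by a rate of contraction is a standard way to prove nondistortion; see \cite[Lemma 4.1]{BC} and \cite[Section 8]{Bleak} for related estimates on tree diagrams.
Lemma \ref{lem_ray} is a version of a standard fact about geodesic lines, stated for example in \cite[Lemma 1]{Issini}.

Section \ref{sec_prelim} contains the definitions and the Lipschitz estimate.
In Section \ref{sec_proof}, we construct the path and deduce Theorem \ref{thm_main}.

\section{Preliminaries}\label{sec_prelim}
\subsection{Definition of the groups $nV$}
Fix $n\geq 1$, and let $\Ca=\{0,1\}^{\mathbb{N}}$.
A \textit{brick} is a set $u_1\Ca\times\dots\times u_n\Ca$, where the $u_j$ are finite binary words.
\textit{Halving} it in the $j$-th coordinate gives the two bricks in which $u_j$ is replaced by $u_j0$ and by $u_j1$.
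A \textit{pattern} is a partition of $\Ca^n$ into bricks that results from finitely many halvings.

\begin{definition}[\cite{Brin}]
Take two patterns and a bijection between their bricks, and map each brick of the first pattern to its partner by the prefix replacement
\[
(u_1\zeta_1,\dots,u_n\zeta_n)\mapsto(v_1\zeta_1,\dots,v_n\zeta_n).
\]
The homeomorphisms of $\Ca^n$ that arise in this way form the group $nV$.
\end{definition}

The group $nV$ is finitely generated for every $n$ \cite{Brin, HM}, and this is the only fact about it that we quote.
It acts on the right, so $\xi\cdot gh=(\xi\cdot g)\cdot h$.

Let $A=\{0,1\}^n$.
We regard a point of $\Ca^n$ as an infinite word over the alphabet $A$, whose $k$-th letter lists the $k$-th digits of the $n$ coordinates.
For distinct points, put $d(\xi,\eta)=2^{-k}$, where $k$ is the length of their longest common prefix over $A$.
This defines a metric on $\Ca^n$.

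\begin{lemma}\label{lem_lip}
Every $g\in nV$ is Lipschitz with respect to $d$.
\end{lemma}
\begin{proof}
Let $\ell$ bound the lengths of all the words $u_j$ in a domain pattern of $g$, and let $d(\xi,\eta)=2^{-k}$.
We claim that $d(\xi\cdot g,\eta\cdot g)\leq 2^{\ell-k}$.
This is trivial for $k\leq\ell$.
For $k>\ell$, the two points lie in the same brick, so their images share at least the first $k-\ell$ digits of every coordinate.
\end{proof}

\subsection{A generating set and estimates of the word length}
For a finite word $w$ over $A$, let $[w]$ be the set of points with prefix $w$.
This set is a brick, and by halving in each coordinate in turn we can \textit{split} it into the bricks $[w\alpha]$, $\alpha\in A$.
We name two of the letters $\zero=(0,\dots,0)$ and $\one=(1,\dots,1)$.

Form one pattern by splitting $\Ca^n$ and then $[\one]$, and another by splitting $\Ca^n$ and then $[\zero]$.
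They have the same number of bricks.
Let $t\in nV$ map the first pattern to the second in lexicographic order.
All that we need to know about $t$ is that
\begin{equation}\label{eq_t}
(\zero\xi)\cdot t=\zero\zero\xi\qquad(\xi\in\Ca^n).
\end{equation}
Let $t_w$ be the copy of $t$ on $[w]$: it sends $w\xi$ to $w(\xi\cdot t)$ and fixes the points outside $[w]$.
It belongs to $nV$, as one sees by splitting until $[w]$ appears and then inserting the two patterns of $t$ into $[w]$.
Since $t^m$ sends $\zero\xi$ to $\zero^{m+1}\xi$, we have
\begin{equation}\label{eq_conj}
t_{\zero^{m+1}}=t^{-m}t_{\zero}t^{m}\qquad(m\geq0).
\end{equation}

Fix any finite symmetric generating set $S$ of $nV$ containing $t$, $t_{\zero}$ and $t_{\one}$, and let $|\cdot|$ be its word length.
By Lemma \ref{lem_lip}, there is an integer $L\geq1$ such that every element of $S$ is $2^L$-Lipschitz.
Hence, for every $h\in nV$, both $h$ and $h^{-1}$ are $2^{L|h|}$-Lipschitz.

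\begin{lemma}\label{lem_est}
Let $h\in nV$, and let $w$ be a finite word over $A$.
\begin{enumerate}
\item If $w$ has more than $L|h|$ letters, then all points of $[w]\cdot h$ have the same first letter.
\item If $h$ agrees on $[w]$ with $t_w^{k}$ or with $t_w^{-k}$, where $k\geq0$, then $|h|\geq k/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part (1), the diameter of $[w]$ is at most $2^{-L|h|-1}$, so that of $[w]\cdot h$ is at most $1/2$.

In part (2), $h$ maps $[w]$ onto itself.
Replacing $h$ by $h^{-1}$ if necessary, we may therefore assume that it agrees there with $t_w^k$.
By \eqref{eq_t}, it sends $w\zero\xi$ to $w\zero^{k+1}\xi$.
Thus $h^{-1}$ multiplies distances in $[w\zero^{k+1}]$ by $2^k$, and so $k\leq L|h|$.
\end{proof}

\subsection{Divergence functions}
Let $G$ be a group with a finite symmetric generating set, and consider its Cayley graph, in which $g$ is adjacent to $gs$ for each generator $s$.
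For $\delta\in(0,1)$ and an integer $r\geq 1$, let $\phi_\delta(r)\in[0,\infty]$ be the least number such that any two elements of word length $r$ are joined by a path of length at most $\phi_\delta(r)$ outside the open ball $B(e,\delta r)$.
An edge path lies outside this ball as soon as its vertices do.

\begin{definition}
The divergence function of $G$ is \textit{linear} if there are $\delta\in(0,1)$ and $D>0$ such that $\phi_\delta(r)\leq Dr$ for all $r\geq1$.
\end{definition}

This property does not depend on the generating set, and it holds if and only if no asymptotic cone of $G$ has a cut-point \cite{DMS}.

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}
From now on, let $\delta=1/(L+1)$.

\subsection{Moving away from the identity}

\begin{lemma}\label{lem_ray}
For $g\in nV$ and $\alpha\in\{\zero,\one\}$, there is $a\in\{t_\alpha,t_\alpha^{-1}\}$ such that $|ga^k|\geq\delta|g|$ for all $k\geq0$.
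\end{lemma}
\begin{proof}
Otherwise there are $p,q\geq0$ such that $gt_\alpha^{p}$ and $gt_\alpha^{-q}$ both have length less than $\delta|g|$.
The triangle inequality gives $|t_\alpha^{p+q}|<2\delta|g|$, and also $p,q>(1-\delta)|g|=L\delta|g|$.
But then Lemma \ref{lem_est} (2) gives $|t_\alpha^{p+q}|\geq(p+q)/L>2\delta|g|$, a contradiction.
\end{proof}

\subsection{Construction of the path}
Fix an integer $r\geq1$, and put
\[
m=Lr,\qquad N=L(L+3)r,\qquad w=\zero^{m+1},\qquad c=t_w.
\]

\begin{proposition}\label{prop_path}
Every $g\in nV$ with $|g|\leq r$ is joined to $c^N$ by a path of length at most $5N$ whose vertices all have word length at least $\delta|g|$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_est} (1), we can choose $\alpha\in\{\zero,\one\}$ such that $[\alpha]$ is disjoint from $[w]\cdot g$.
Take $a=t_\alpha^{\pm1}$ from Lemma \ref{lem_ray}, and let $b=g^{-1}cg$.
Then $a$ is supported in $[\alpha]$ and $b$ is supported in $[w]\cdot g$.
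In particular, $a$ and $b$ commute.

Let $\gamma$ be a shortest word representing $g$, and let $u$ be the word $\gamma^{-1}t^{-m}$, which has at most $r+m$ letters.
By \eqref{eq_conj}, we have $b=ut_{\zero}u^{-1}$.
Starting at $g$, we follow the three words
\[
\omega_1=a^N,\qquad \omega_2=ut_{\zero}^Nu^{-1},\qquad \omega_3=a^{-N}\gamma^{-1}.
\]
This path ends at $ga^Nb^Na^{-N}g^{-1}=gb^Ng^{-1}=c^N$, and its length is at most $3N+2m+3r\leq5N$.
It remains to estimate the word length of its vertices.

\begin{subpath}
The word $\omega_1$ leads from $g$ to $ga^N$.
Every vertex on the way has length at least $\delta|g|$, by the choice of $a$.
\end{subpath}

\begin{subpath}
The word $\omega_2$ leads from $ga^N$ to $ga^Nb^N$.
Every prefix of $\omega_2$ represents an element $b^kv$, where $0\leq k\leq N$ and $v$ is a prefix of $u$.
Since $b$ fixes $[\alpha]$ pointwise, $a^Nb^k$ agrees with $a^N$ on $[\alpha]$.
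By Lemma \ref{lem_est} (2), the corresponding vertex satisfies
\[
|ga^Nb^kv|\geq|a^Nb^k|-|g|-|v|\geq N/L-r-(r+m)=r.
\]
\end{subpath}

\begin{subpath}
The word $\omega_3$ leads from $ga^Nb^N=c^Nga^N$ through $c^Ng$ to $c^N$.
Every vertex on the way is within distance $r$ of an element $c^Nga^kg^{-1}$ with $0\leq k\leq N$.
Since $a$ fixes $[w]\cdot g$ pointwise, this element agrees with $c^N=t_w^N$ on $[w]$.
By Lemma \ref{lem_est} (2), the vertex has length at least $N/L-r\geq r$.
\end{subpath}

As $r\geq\delta|g|$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The element $c^N$ depends only on $r$.
Given two elements of word length $r$, join each of them to $c^N$ by Proposition \ref{prop_path}.
The resulting path between them avoids $B(e,\delta r)$, and therefore $\phi_\delta(r)\leq10N=10L(L+3)r$.
\end{proof}

\begin{remark}
Let $A$ be any finite ordered alphabet with at least two letters, of which $\zero$ is the first and $\one$ is the last.
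The proof applies without change to every finitely generated group of bi-Lipschitz homeomorphisms of $(A^{\mathbb{N}},d)$ that contains $t$, $t_{\zero}$ and $t_{\one}$.
For $A=\{0,1\}$, these three elements lie in $F$, so we recover the theorem of Golan and Sapir for $F$, $T$ and $V$.
The finitely generated R\"over--Nekrashevych groups are covered as well, since they contain all prefix replacement homeomorphisms of $A^{\mathbb{N}}$ and act by piecewise similarities.
\end{remark}

\end{document}
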